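\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pstab}{P_{\text{stab}}}
\newcommand{\Redge}{R_{\text{edge}}}
\newcommand{\Roc}{R_{\text{oc}}}
\newcommand{\T}{^{\intercal}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\title{Persistent Linear Programming Relaxations\\ for the Stable Set Problem: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A relaxation of the stable set problem is persistent if the integer entries of each of its optimal solutions extend to an optimal stable set.
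  Rodr{\'i}guez-Heck, Stickler, Walter and Weltge proved that, under three natural conditions, only two linear programming (LP) formulations are persistent on all graphs: the edge relaxation and the stable set polytope.
  We give a short and elementary proof.
  An inexact formulation admits an instance with a node that lies in every optimal stable set but has LP value below one.
  Any facet with at least three variables can be used to enlarge this gap by a fixed factor, and repeating this step brings the LP value down to zero.
\end{abstract}

\section{Introduction}

A set of nodes of a graph $G$ is \emph{stable} if no two of them are adjacent.
Finding a stable set of maximum weight amounts to optimizing a linear function over the \emph{stable set polytope} $\Pstab(G)$, the convex hull of the characteristic vectors $\chi^S$ of the stable sets $S$.
A tractable substitute for this polytope is the \emph{edge relaxation}
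\[
  \Redge(G) := \{ x \in [0,1]^{V(G)} \mid x_u + x_v \le 1 \text{ for all } \{u,v\} \in E(G) \}.
\]
Its bounds can be poor, but the integer entries of its optimal solutions can be trusted.

\begin{definition}[Persistency]
  A polytope $P \subseteq [0,1]^n$ has the \emph{persistency property} if, whenever $x$ maximizes a linear function over $P$, some maximizer of that function over $P \cap \{0,1\}^n$ agrees with $x$ in all coordinates in which $x$ is integer.
\end{definition}

\begin{proposition}[Nemhauser and Trotter~\cite{NT}]
  \label{prop_nt}
  For each graph $G$, the polytope $\Redge(G)$ has the persistency property.
\end{proposition}

Hammer, Hansen and Simeone~\cite{HHS84} established persistency for quadratic binary optimization.
Kimura and Nakayama~\cite{KN} extended Proposition~\ref{prop_nt} to integer programs with at most two variables per inequality and coefficients $\pm 1$.
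Delle Donne, Escalante, Fekete and Moroni~\cite{DEFM} studied on which graphs the clique relaxation has a weaker form of the property.

It would be useful to have a stronger relaxation that remains persistent on all graphs.
Rodr{\'i}guez-Heck, Stickler, Walter and Weltge~\cite{RSWW} showed that, among formulations satisfying three natural conditions, there is none apart from $\Pstab$ itself.
Theirs is the only proof we know of.
It takes a smallest graph on which the formulation differs from $\Redge$, and attaches a second graph to all of its nodes but one.
Most of the work goes into making the LP optimum vanish at the remaining node.
This involves a lemma on dimensions of optimal faces, two concave value functions, an exchange argument on level sets, a quantitative perturbation estimate, and Sewell's bound~\cite{Sewell} on the defect of facets of $\Pstab$.

The proof in this paper needs none of these tools, and no minimal graph.
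From~\cite{RSWW} we keep the plan of gluing two kinds of graphs at single nodes until some node has LP value zero but lies in all optimal stable sets.
We also borrow their use of a pendant edge to complement a coordinate.
The new idea is to approach the value zero in several rounds, using a facet-defining inequality as the objective.
In each round we can then write down a solution that is optimal on all glued parts at once, so that no trade-off between the parts has to be analyzed.

\paragraph{Outline.}
Section~\ref{sec_formulations} recalls the three conditions, Section~\ref{sec_results} states the theorem, and Section~\ref{sec_proof} proves it.
One of the conditions can be read in two ways in~\cite{RSWW}.
We adopt the reading that their proof uses, and show in Section~\ref{sec_necessity} that the theorem is false under the other.
Section~\ref{sec_conclusion} contains some final remarks.

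\section{LP formulations for stable set}
\label{sec_formulations}

Graphs are finite and simple, and we do not distinguish between isomorphic copies.
An \emph{LP formulation} $R$ assigns to each graph $G$ a polytope $R(G) \subseteq \R^{V(G)}$ with the same integer points as $\Pstab(G)$.
Thus $R(G)$ contains $\Pstab(G)$, and both are full-dimensional.
We write $G[U]$ for the subgraph induced by $U$.
A \emph{$1$-sum} of $G_1$ and $G_2$ arises from their disjoint union by identifying one node of $G_1$ with one node of $G_2$.
The following conditions on $R$ are those of~\cite{RSWW}.

\paragraph{Condition (A).}
If an inequality with support $U$ defines a facet of $R(G)$, then it defines a facet of $\Pstab(G[U])$.

\paragraph{Condition (B).}
If an inequality with support $U$ defines a facet of $R(G)$, then it is valid for $R(G[W])$ whenever $U \subseteq W \subseteq V(G)$.

\paragraph{Condition (C).}
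If $G$ is a $1$-sum of $G_1$ and $G_2$ and $x \in R(G)$, then $x|_{V(G_i)} \in R(G_i)$ for $i = 1,2$.

\bigskip
We need three basic consequences.
They also occur in~\cite{RSWW}, and we prove them here for completeness.

\begin{proposition}
  \label{prop_basic}
  Let $R$ satisfy (A)--(C) and let $G$ be a graph.
  \begin{enumerate}[label=(\roman*)]
    \item \label{it_glue}
      If $G$ is a $1$-sum of $G_1$ and $G_2$, then $x \in R(G)$ if and only if $x|_{V(G_i)} \in R(G_i)$ for $i=1,2$.
    \item \label{it_cube}
      $R(G) \subseteq [0,1]^{V(G)}$.
    \item \label{it_small}
      If every facet-defining inequality of $R(G)$ has at most two variables, then $R(G) = \Redge(G)$.
      In particular, $R(K_2) = \Redge(K_2)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  \ref{it_glue}
  One direction is (C).
  For the other, consider a facet-defining inequality of $R(G)$ with support $U$, and let $U_i := U \cap V(G_i)$.
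  A point lies in $\Pstab(G[U])$ if and only if its restrictions lie in $\Pstab(G[U_1])$ and $\Pstab(G[U_2])$; this is a special case of~\cite[Theorem~4.1]{Chvatal}.
  Indeed, two such restrictions are the expectations of random stable sets.
  These can be coupled so as to agree on the common node, if there is one, and then their union is stable.
  Hence every facet-defining inequality of $\Pstab(G[U])$ is supported in $U_1$ or in $U_2$.
  By (A) we get $U \subseteq V(G_i)$ for some $i$, and by (B) our inequality is valid for $R(G_i)$.

  \ref{it_cube}
  We have $R(K_1) = [0,1]$ by (A).
  Now apply (C) with $G_2 = K_1$, at each node of $G$.

  \ref{it_small}
  By (A), the facet-defining inequalities of $R(G)$ are among the bounds and the edge inequalities of $G$.
  The inequality of each edge $\{u,v\}$ must occur, because no other candidate cuts off $\chi^{\{u,v\}}$.
  Together with~\ref{it_cube}, this gives $R(G) = \Redge(G)$.
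\end{proof}

\section{Results}
\label{sec_results}

We write $R \equiv R'$ if $R(G) = R'(G)$ for all graphs $G$.

\begin{theorem}[Rodr{\'i}guez-Heck, Stickler, Walter and Weltge~\cite{RSWW}]
  \label{thm_main}
  For an LP formulation $R$ satisfying (A)--(C), the following are equivalent.
  \begin{enumerate}[label=(\roman*)]
    \item $R(G)$ has the persistency property for every graph $G$.
    \item $R \equiv \Redge$ or $R \equiv \Pstab$.
  \end{enumerate}
\end{theorem}

The formulation $\Redge$ is persistent by Proposition~\ref{prop_nt}, whose standard proof is recalled in Appendix~\ref{sec_appendix}.
The formulation $\Pstab$ is persistent because each optimal point is a convex combination of optimal $0/1$-points, all of which share its integer entries.
It remains to show that (i) implies (ii).

\paragraph{Strong persistency.}
For $R \not\equiv \Redge, \Pstab$ we will find an objective $c$ and a node $r$ such that all optimal stable sets contain $r$, while some optimal LP solution has $x_r = 0$.
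After decreasing $c_r$ slightly, all optimal stable sets still contain $r$, and \emph{all} optimal LP solutions have $x_r = 0$.
So, as in~\cite{RSWW}, the proof also rules out strong persistency, which concerns only those coordinates that take the same integer value in all optimal LP solutions.

\section{Proof of the main result}
\label{sec_proof}

Let $R$ satisfy (A)--(C).
We measure the disagreement between LP and integer optima at a single node.

\begin{definition}
  Let $0 < t \le 1$.
  A \emph{$t$-gadget} is a triple $(H,c,r)$ consisting of a graph $H$, an objective $c \in \R^{V(H)}$ and a node $r \in V(H)$ such that
  \begin{itemize}
    \item every $c$-optimal stable set of $H$ contains $r$, and
    \item some $c$-optimal point $z \in R(H)$ satisfies $z_r \le 1-t$.
  \end{itemize}
\end{definition}

In a $1$-gadget we have $z_r = 0$, so $R(H)$ is not persistent.
Hence it suffices to prove:
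\begin{equation}
  \text{If $R \not\equiv \Pstab$ and $R \not\equiv \Redge$, then a $1$-gadget exists.}
  \tag{$\diamondsuit$}
  \label{eq_goal}
\end{equation}

We will build graphs from \emph{pieces} by successive $1$-sums.
Each piece carries its own objective, and the objective of the whole graph is their sum.
By Proposition~\ref{prop_basic}\ref{it_glue}, a point is feasible if and only if it is feasible on every piece, and the same holds for stable sets.
The sum of the optimal values of the pieces is therefore an upper bound, which yields the following rule.
\begin{equation}
  \text{\begin{minipage}{0.85\textwidth}
    If some point is optimal on every piece, then the optimal points are exactly those that are optimal on every piece.
    The same holds for stable sets.
  \end{minipage}}
  \tag{$*$}
  \label{eq_sum}
\end{equation}

\subsection{The first gadget}

\begin{claim}
  \label{claim_start}
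  If $R \not\equiv \Pstab$, then a $t$-gadget exists for some $t > 0$.
\end{claim}

\begin{proof}
  Let $H$ be a graph with $\Pstab(H) \subsetneq R(H)$.
  The objectives whose maximum over $R(H)$ exceeds their maximum over $\Pstab(H)$ form a non-empty open set.
  Choose a generic $c$ in this set, so that there is a unique optimal stable set $S$, and let $z$ be an optimal point of $R(H)$.
  Every point of $[0,1]^{V(H)}$ that vanishes outside $S$ belongs to $\Pstab(H)$, but $z$ does not.
  Hence $t := z_w > 0$ for some node $w \notin S$.

  Attach a new node $r$ to $w$.
  The pieces are $H$ with objective $c$, and the edge $\{w,r\}$ with objective $x_w + x_r$.
  The point $z$, extended by $z_r := 1-t$, is optimal on both pieces, and so is the stable set $S \cup \{r\}$.
  By~\eqref{eq_sum}, the extended point is optimal, and every optimal stable set coincides with $S$ on $H$ and contains $w$ or $r$.
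  As $w \notin S$, it contains $r$.
\end{proof}

\subsection{Enlarging the gap}

\begin{claim}
  \label{claim_step}
  If $R \not\equiv \Redge$, then there is a number $q \in (0,1)$ such that, for every $t \in (0,1]$, the existence of a $qt$-gadget implies the existence of a $t$-gadget.
\end{claim}

\begin{proof}
  By Proposition~\ref{prop_basic}\ref{it_small}, some $R(G)$ has a facet-defining inequality $a\T x \le b$ whose support $U$ has at least three nodes.
  Fix $v \in U$, and call a stable set $S \subseteq U$ \emph{tight} if $a\T \chi^S = b$.
  By (A), the tight sets affinely span the hyperplane $a\T x = b$ of $\R^U$.
  Since $|U| \ge 3$, none of the equations
  \[
    x_v = 0, \qquad x_v = 1, \qquad x_u + x_v = 1 \quad (u \in U \setminus \{v\})
  \]
  holds for all tight sets.
  As the first one fails, some tight set $T$ contains $v$.
  Then $a_v > 0$, because $a_v \ne 0$ and $T \setminus \{v\}$ is stable.
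  As the second one fails, some tight sets avoid $v$; let $\bar{x} \in \Pstab(G)$ be the average of the characteristic vectors of all these sets.
  Every neighbor $u$ of $v$ has $\bar{x}_u < 1$, since otherwise each tight set would contain exactly one of $u$ and $v$.
  Choose $q \in (0,1)$ with $\bar{x}_u \le q$ for all neighbors $u$ of $v$.

  Now let $(H,c,r)$ be a $qt$-gadget, with an optimal point $z$ satisfying $z_r \le 1-qt$.
  For each neighbor $u$ of $v$ in $G$, add to $G$ a new copy of $H$, and join $u$ by an edge to the copy $r_u$ of $r$.
  The pieces are $G$ with objective $a$, the copies of $H$ with objective $c$, and the edges $\{u,r_u\}$ with objective zero.
  We show that this graph, with its objective and the node $v$, is a $t$-gadget.

  \emph{Stable sets.}
  The set $T$ contains no neighbor of $v$.
  Together with an optimal stable set in each copy of $H$, it therefore forms a stable set that is optimal on every piece.
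  By~\eqref{eq_sum}, every optimal stable set is optimal on each copy of $H$.
  So it contains all nodes $r_u$, and hence no neighbor of $v$.
  Since $v$ has weight $a_v > 0$, it contains $v$.

  \emph{LP solutions.}
  Take the point $z$ on each copy of $H$, and on $G$ take
  \[
    x := t \bar{x} + (1-t) \chi^T .
  \]
  We have $x \in \Pstab(G) \subseteq R(G)$ and $a\T x = b$, so $x$ is optimal on $G$.
  On each edge $\{u,r_u\}$ the point is feasible, and hence optimal, because
  \[
    x_u + z_r = t \bar{x}_u + z_r \le qt + (1-qt) = 1 .
  \]
  By~\eqref{eq_sum}, the whole point is optimal.
  Its value at $v$ is $1-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  We verify~\eqref{eq_goal}.
  Claim~\ref{claim_start} provides a $t$-gadget with $t > 0$.
  With $q$ as in Claim~\ref{claim_step}, it is also a $q^m$-gadget for a sufficiently large integer $m$.
  Applying Claim~\ref{claim_step} a total of $m$ times yields a $1$-gadget.
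\end{proof}

\begin{example}
  Let $\Roc$ consist of $\Redge$ and the inequalities $\sum_{v \in V(C)} x_v \le (|V(C)|-1)/2$ for all chordless odd cycles $C$, including triangles.
  Give one node $r$ of $K_4$ weight $4$ and the others weight $3$.
  The only optimal stable set is $\{r\}$.
  The point $(\frac13,\frac13,\frac13,\frac13)$ is optimal in $\Roc(K_4)$, as can be seen by adding the three triangle inequalities through $r$ with multiplier $\frac43$ and the fourth with multiplier $\frac13$.
  So this is a $\frac23$-gadget.
  For the inequality of a triangle, the proof of Claim~\ref{claim_step} has $T = \{v\}$, $\bar{x} = (0,\frac12,\frac12)$ and $q = \frac12$.
  A single round thus produces the $1$-gadget in Figure~\ref{fig_example}.
\end{example}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[every node/.style={draw,circle,minimum size=7mm,inner sep=0pt,font=\footnotesize}]
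    \node[fill=black!15] (v) at (0,1.2) {$0$};
    \foreach \s/\n in {-1/L,1/R} {
      \node (u\n) at (0.8*\s,0) {$\frac12$};
      \node[fill=black!15] (r\n) at (2.3*\s,0) {$\frac13$};
      \node (a\n) at (3.5*\s,0.9) {$\frac13$};
      \node (b\n) at (4.7*\s,0) {$\frac13$};
      \node (c\n) at (3.5*\s,-0.9) {$\frac13$};
      \draw[thick] (v) -- (u\n) -- (r\n) -- (a\n) -- (b\n) -- (c\n) -- (r\n) -- (b\n);
      \draw[thick] (a\n) -- (c\n);
    }
    \draw[thick] (uL) -- (uR);
  \end{tikzpicture}
  \caption{A $1$-gadget for $\Roc$. The nodes of the central triangle have weight $1$. In each $K_4$, the shaded node has weight $4$ and the others have weight $3$. The labels form an optimal LP solution, and the shaded nodes form the unique optimal stable set.}
  \label{fig_example}
\end{figure}

\section{Necessity of the full Condition (B)}
\label{sec_necessity}

The displayed formula for Condition (B) in~\cite{RSWW} mentions only the case $W = U$.
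The text that accompanies it refers to all induced subgraphs on which the inequality is defined, and the proof of their Proposition~3(ii) (in the arXiv numbering) applies it with $W = V(G_1)$ or $W = V(G_2)$.
We have followed the text and the proof.
The case $W = U$ alone is not enough for Theorem~\ref{thm_main}.

\begin{proposition}
  Let $D$ be $K_4$ minus an edge.
  Define $R(D) := \Redge(D)$, and $R(G) := \Pstab(G)$ for all other graphs $G$.
  Then $R$ satisfies (A), (C) and the case $W = U$ of (B), and it is persistent on all graphs.
  However, $R \not\equiv \Redge$ and $R \not\equiv \Pstab$.
\end{proposition}

\begin{proof}
  Condition (A) and persistency concern one graph at a time, and they hold for both $\Redge$ and $\Pstab$.
  The graph $D$ is perfect, so $\Pstab(D)$ is described by nonnegativity and two triangle inequalities~\cite{Chvatal}.
  By (A), the support $U$ of a facet-defining inequality of $R(G)$ therefore never induces $D$.
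  Hence $R(G[U]) = \Pstab(G[U])$, for which the inequality is valid.
  Condition (C) is clear for $1$-sums other than $D$, because $\Pstab(G_i) \subseteq R(G_i)$.
  Since $D$ is $2$-connected, it is a $1$-sum only of itself and $K_1$, and there (C) is trivial.
  Finally, the all-$\frac12$ point shows that $R(K_3) \ne \Redge(K_3)$ and $R(D) \ne \Pstab(D)$.
\end{proof}

Our proof uses (B) only to obtain Proposition~\ref{prop_basic}\ref{it_glue}.
So Theorem~\ref{thm_main} also holds without any form of (B), provided that (C) is required as an equivalence.

\section{Concluding remarks}
\label{sec_conclusion}

The short proof comes at the price of possibly larger counterexamples.
Each round multiplies the number of copies of the first gadget by the degree of $v$, whereas the construction in~\cite{RSWW} has a single layer of attached graphs.

On the other hand, the argument does not need $R(G)$ to be a polytope.
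Both claims hold for compact convex sets with $\Pstab(G) \subseteq R(G) \subseteq [0,1]^{V(G)}$ that satisfy Proposition~\ref{prop_basic}\ref{it_glue} and $R(K_2) = \Redge(K_2)$.
In Claim~\ref{claim_step} one then assumes that some $R(G)$ has a valid inequality whose support $U$ has at least three nodes and which defines a facet of $\Pstab(G[U])$.

This covers the theta body, one of the semidefinite relaxations left aside in~\cite{RSWW}.
It consists of all $x$ for which there are vectors $p_0$ and $p_v$ ($v \in V(G)$) with $\|p_0\| = 1$, $p_0\T p_v = \|p_v\|^2 = x_v$, and $p_u\T p_v = 0$ for all edges $\{u,v\}$; see~\cite{LS}.
It satisfies the edge and triangle inequalities and differs from $\Pstab$ on the $5$-cycle~\cite[Chapter~9]{GLS}.
Proposition~\ref{prop_basic}\ref{it_glue} holds because vector systems for $G_1$ and $G_2$ can be placed isometrically in one space so that they share $p_0$ and the vector of the common node.
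Hence the theta body, too, fails to be persistent on some graph.

\begin{thebibliography}{99}

\bibitem{Chvatal}
V.~Chv{\'a}tal.
On certain polytopes associated with graphs.
\emph{Journal of Combinatorial Theory, Series B}, 18:138--154, 1975.

\bibitem{DEFM}
D.~Delle Donne, M.~Escalante, P.~Fekete, and L.~Moroni.
The 1-persistency of the clique relaxation of the stable set polytope: a focus on some forbidden structures.
Preprint, Optimization Online, 2025.

\bibitem{GLS}
M.~Gr{\"o}tschel, L.~Lov{\'a}sz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{HHS84}
P.~L. Hammer, P.~Hansen, and B.~Simeone.
Roof duality, complementation and persistency in quadratic 0--1 optimization.
\emph{Mathematical Programming}, 28:121--155, 1984.

\bibitem{KN}
K.~Kimura and K.~Nakayama.
Neighborhood persistency of the linear optimization relaxation of integer linear optimization.
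arXiv:2203.04557, 2022.

\bibitem{LS}
L.~Lov{\'a}sz and A.~Schrijver.
Cones of matrices and set-functions and 0--1 optimization.
\emph{SIAM Journal on Optimization}, 1:166--190, 1991.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter, Jr.
Vertex packings: structural properties and algorithms.
\emph{Mathematical Programming}, 8:232--248, 1975.

\bibitem{RSWW}
E.~Rodr{\'i}guez-Heck, K.~Stickler, M.~Walter, and S.~Weltge.
Persistency of linear programming relaxations for the stable set problem.
\emph{Mathematical Programming}, 192:387--407, 2022.
arXiv:1911.01478.

\bibitem{Sewell}
E.~C. Sewell.
\emph{Stability Critical Graphs and the Stable Set Polytope}.
PhD thesis, Cornell University, 1990.

\end{thebibliography}

\appendix

\section{Deferred proof}
\label{sec_appendix}

The following exchange argument is well known.

\begin{proof}[Proof of Proposition~\ref{prop_nt}]
  Let $x$ be $c$-optimal in $\Redge(G)$, let $V_i := \{ v \mid x_v = i \}$ for $i = 0,1$, and let $S$ be a $c$-optimal stable set.
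  All neighbors of nodes in $V_1$ lie in $V_0$, so $S' := (S \setminus V_0) \cup V_1$ is stable.
  The vector $d := \chi^S - \chi^{S'}$ equals $1$ on $S \cap V_0$, equals $-1$ on $V_1 \setminus S$, and vanishes elsewhere.
  If the inequality of an edge is tight at $x$ and one end lies in $S \cap V_0$, then the other end lies in $V_1 \setminus S$.
  Hence $x + \varepsilon d \in \Redge(G)$ for small $\varepsilon > 0$, which gives $c\T d \le 0$.
  So $S'$ is optimal as well, and it agrees with $x$ on $V_0 \cup V_1$.
\end{proof}

\end{document}
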